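# A short proof of the classification of abelian complex structures in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrada, Barberis and Dotti classified the six-dimensional real Lie algebras with an abelian complex structure, up to holomorphic isomorphism. We give a short proof of the whole classification, nilpotent and non-nilpotent, using only textbook algebra. The bracket is the commutator of a sesquilinear product, and the Jacobi identity splits into two monomial identities. In every dimension, an idempotent of this product splits off a direct factor $\mathfrak{aff}(A)$. In dimension six, what remains is determined by one Fitting decomposition and two numerical invariants.

## 1. Introduction

An *abelian complex structure* on a finite-dimensional real Lie algebra $\mathfrak g$ is an endomorphism $J$ with $J^2=-1$ and $[Jx,Jy]=[x,y]$. We call $(\mathfrak g,J)$ a *pair*. An isomorphism of pairs is a Lie algebra isomorphism that intertwines the complex structures. We write $\mathfrak g'=[\mathfrak g,\mathfrak g]$. Unlisted brackets and products of basis vectors are zero.

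### 1.1 The theorem

The non-abelian nilpotent pairs in the classification are those of Table 1.

**Table 1.**

| | Brackets | Complex structures |
|---|---|---|
| $\mathfrak n_1$ | $[e_1,e_2]=e_6$ | $Je_1=e_2,\ Je_3=e_4,\ Je_5=e_6$ |
| $\mathfrak n_2$ | $[e_1,e_2]=[e_3,e_4]=e_6$ | $Je_1=e_2,\ Je_3=\pm e_4,\ Je_5=e_6$ |
| $\mathfrak n_3$ | $[e_1,e_2]=e_5,\ [e_3,e_4]=e_6$ | $Je_1=e_2,\ Je_3=e_4,\ Je_5=se_5+e_6$; $\ s\in\mathbb R$ |
| $\mathfrak n_4$ | $[e_1,e_3]=-[e_2,e_4]=e_5,\ [e_1,e_4]=[e_2,e_3]=e_6$ | $Je_1=e_3,\ Je_2=e_4,\ Je_5=te_6$; $\ 0<t\le1$ |
| $\mathfrak n_5$ | $[e_1,e_2]=e_5,\ [e_1,e_4]=[e_2,e_3]=e_6$ | $Je_1=e_2,\ Je_3=-e_4,\ Je_5=e_6$ |
| $\mathfrak n_6$ | $[e_1,e_2]=e_5,\ [e_1,e_4]=[e_2,e_5]=e_6$ | $Je_1=e_2,\ Je_3=-e_6,\ Je_4=e_5$ |
| $\mathfrak n_7$ | those of $\mathfrak n_4$, and $[e_1,e_2]=e_4$ | $Je_1=e_2,\ Je_3=-e_4,\ Je_5=te_6$; $\ 0<\lvert t\rvert\le1$ |

The other pairs are built from the following ones.

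* $\mathbb R^{2k}$ is the abelian pair. The pair $\mathfrak h_3\times\mathbb R$ has $[e_1,e_2]=e_3$, $Je_1=e_2$, $Je_3=e_4$.
* For a commutative associative real algebra $A$, the pair $\mathfrak{aff}(A)$ is $A\oplus A$ with
$$[(a,b),(a',b')]=(0,ab'-a'b),\qquad J(a,b)=(-b,a).$$
* For $D\in GL_m(\mathbb C)$, the pair $S(D)$ is $\mathbb C\oplus\mathbb C^m$ with
$$[(a,v),(b,w)]=(0,\bar aDw-\bar bDv),\qquad J=i.$$
* For $\beta,\gamma\in\{0,1\}$, the pair $E_{\beta\gamma}$ has basis $f_1,f_2,e_1,\dots,e_4$ with
$$[f_1,e_1]=[f_2,e_2]=e_1,\qquad [f_1,e_2]=-[f_2,e_1]=e_2,\qquad [f_1,f_2]=\gamma e_3,$$
$$Jf_1=f_2,\qquad Je_1=e_2-\beta e_3,\qquad Je_3=-e_4 .$$

**Theorem 1** (the classification of [1]).

(i) *Every six-dimensional pair is isomorphic to exactly one pair among $\mathbb R^6$, the pairs of Table 1, and the following non-nilpotent pairs:*

* (a) $\mathfrak{aff}(A)\times\mathbb R^{6-2\dim A}$, *where $A$ is one of the nine algebras*
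$$\mathbb R,\quad \mathbb R\times\mathbb R,\quad \mathbb C,\quad \mathbb R[X]/(X^2),$$
$$\mathbb R\times\mathbb R\times\mathbb R,\quad \mathbb R\times\mathbb C,\quad \mathbb R\times\mathbb R[X]/(X^2),\quad \mathbb R[X]/(X^3),\quad \mathbb R[X,Y]/(X,Y)^2;$$
* (b) $\mathfrak{aff}(\mathbb R)\times(\mathfrak h_3\times\mathbb R)$ *and* $\mathfrak{aff}(\mathbb R)\times S(1)$;
* (c) $E_{00},\ E_{10},\ E_{01},\ E_{11}$;
* (d) $S\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, *and* $S_\lambda:=S(\operatorname{diag}(1,\lambda))$ *for $\lambda$ in*
$$\mathcal R=\{0<|\lambda|<1\}\cup\{|\lambda|=1,\ \operatorname{Im}\lambda\ge0\}.$$

(ii) *Two different pairs of this list have isomorphic Lie algebras exactly when they lie in the same row of Table 1, or both lie in one of the sets*
$$\{\mathfrak{aff}(\mathbb C)\times\mathbb R^2,\ E_{00},\ E_{10}\},\qquad \{E_{01},\ E_{11}\},\qquad \{\mathfrak{aff}(\mathbb R\times\mathbb C),\ \mathfrak{aff}(\mathbb R)\times S(1)\},$$
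$$\{S_\lambda,\ S_{\bar\lambda}\}\quad\text{with } |\lambda|<1,\ \lambda\notin\mathbb R .$$

Thus the theorem lists both the Lie algebras and the equivalence classes of abelian complex structures on each of them. Section 7 matches it with the statements in [1].

### 1.2 Previous work

The nilpotent Lie algebras in the list were found by Salamon [10] and by Cordero, Fernández and Ugarte [5]. The pairs $\mathfrak{aff}(A)$, and a construction that includes $S(D)$, are due to Barberis and Dotti [3].

The proof in [1] divides into cases according to the ideal $\mathfrak g'+J\mathfrak g'$. It computes with derivations of four-dimensional Lie algebras and automorphisms of six-dimensional ones. It also imports:

* Petravchuk's theorem that $\mathfrak g'$ is abelian;
* Snow's classification in dimension four;
* an obstruction from [3] for $\mathfrak g'$ of codimension one;
* the classification of pairs with $\dim\mathfrak g'=1$;
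* a classification of three-dimensional associative algebras.

The later simplifications that I know of all concern the nilpotent case. Ceballos, Otal, Ugarte and Villacampa [4] shortened the 3-step case, starting from Ugarte's reduced structure equations. Rodríguez Valencia [9] reproved that the nilpotent pairs are inequivalent, using minimal metrics and Pfaffian forms. Pizarro and Villacampa [8] recovered the 2-step case from the Horn–Sergeichuk canonical forms for \*congruence. For the non-nilpotent case I know of no proof other than that of [1].

In arbitrary dimension, Fusi and Gentili [6] proved a Levi-type theorem. Every pair is a *semidirect* product of a sum of copies of $\mathfrak{aff}(\mathbb R)$ and $\mathfrak{aff}(\mathbb C)$ with a "$J$-solvable" radical.

### 1.3 What is new

The contribution is the proof. It uses none of the results just mentioned and computes no derivation algebra or automorphism group. Its main step is a *direct* product decomposition valid in every dimension (Theorem 3), which I have not found in the literature. This decomposition and Proposition 5 replace the whole case analysis of [1, §4]. The nilpotent structure equations come from the same identities, and the 2-step case needs only Sylvester's law for $2\times2$ matrices.

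As a by-product, in every dimension $\mathfrak g=\mathfrak g'+J\mathfrak g'$ holds if and only if the pair is $\mathfrak{aff}(A)$ with $A$ unital. This description was obtained in [1] for dimension six, and in [2] under the extra hypothesis $\mathfrak g'\cap J\mathfrak g'=0$.

Several ingredients are borrowed, although all are proved here. The product of §2 is a coordinate-free form of the usual complex structure equations. Its two identities are those of "AG\*\*-groupoids", and the passage from a left identity to a commutative product with an involution is known in that setting [7, 11]. In §5, the 3-step normal form is that of [4], the reduction to congruence appears in [8], and $q$ is the Pfaffian form used in [9].

## 2. The bracket as a commutator

Call an *s-algebra* a finite-dimensional complex vector space $V$ with a product $xy$ that is antilinear in $x$, linear in $y$, and satisfies
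$$x(yw)=y(xw),\qquad (xy)w=(wy)x. \tag{1}$$
For subspaces $U$ and $W$, let $UW$ be the complex span of the products $uw$, and put $V^2=VV$.

**Lemma 2.** *Regard a pair as a complex vector space, with $i=J$. The formulas*
$$xy=\tfrac12\big([x,y]-i[x,iy]\big),\qquad [x,y]=xy-yx \tag{2}$$
*give mutually inverse correspondences between pairs and s-algebras. They preserve isomorphisms and direct products, and $V^2=\mathfrak g'+J\mathfrak g'$.*

*Proof.* Let $[\,,]$ be a skew real bilinear map with $[ix,iy]=[x,y]$. Then $[ix,y]=-[x,iy]$, and $[x,iy]$ is symmetric in $x$ and $y$. Hence the first formula defines a sesquilinear product whose commutator is $[\,,]$. Conversely, the commutator of a sesquilinear product satisfies $[ix,iy]=[x,y]$ and $[x,iy]=i(xy+yx)$, so the first formula recovers the product.

Expanding commutators gives
$$\sum_{\rm cyc}[x,[y,w]]=\sum_{\rm cyc}\big(x(yw)-y(xw)\big)+\sum_{\rm cyc}\big((wy)x-(xy)w\big).$$
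The term $x(yw)-y(xw)$ is linear in $w$ and antilinear in $x,y$. The term $(wy)x-(xy)w$ is antilinear in $y$ and linear in $x,w$. So the six summands on the right have six different types. A real multilinear map is uniquely a sum of maps that are linear or antilinear in each variable. Therefore the Jacobi identity holds if and only if each summand vanishes, which is (1).

The remaining claims follow at once from (2). ∎

From now on we identify pairs with s-algebras. Write $L_xy=xy=R_yx$, so that the operator $L_x$ is linear and $R_y$ is antilinear. The identities (1) give
$$L_xL_y=L_yL_x,\qquad R_{xy}=L_xR_y,\qquad L_{xy}=R_xR_y. \tag{3}$$

The building blocks of §1.1 become the following s-algebras.

* $\mathfrak{aff}(A)$ is $A_{\mathbb C}=A\otimes\mathbb C$ with $xy=\bar x\circ y$, where $\circ$ is the associative product. Indeed $[a+ib,a'+ib']=2i(a\circ b'-a'\circ b)$, so $(a,b)\mapsto\frac12(a+ib)$ is an isomorphism.
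* $\mathfrak h_3\times\mathbb R$ has complex basis $e,z$ with $ee=z$.
* $S(D)$ is $\mathbb Ce\oplus\mathbb C^m$ with $ew=Dw$ for $w\in\mathbb C^m$.
* $E_{\beta\gamma}$ has complex basis $e,u,z$ with
$$eu=u,\qquad ue=\beta z,\qquad ee=\gamma z.$$
The real basis of §1.1 is $f_1=e$, $f_2=ie$, $e_1=u-\beta z$, $e_2=i(u+\beta z)$, $e_3=2iz$, $e_4=2z$.

The identities (1) are evident in the first three cases. In the last, $L_eL_u=L_uL_e=0$, and $(eu)e$ is the only product $(xy)w$ of basis vectors that can be nonzero.

## 3. Splitting off $\mathfrak{aff}(A)$

Call an s-algebra *right-nil* if every $R_x$ is nilpotent.

**Theorem 3.** *Every s-algebra $V$ is a direct product $\mathfrak{aff}(A)\times N$, where $A$ is a unital commutative associative real algebra and $N$ is right-nil. Either factor may be zero. Both $A$ and $N$ are determined by $V$ up to isomorphism.*

*Proof.* **Step 1: if some $R=R_x$ is not nilpotent, then $V$ has a nonzero idempotent.**

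Put $T=R^2=L_{xx}$. Let $Q$ be zero on the generalized kernel of $T$, and equal to $T^{-1}$ on the Fitting complement. By the Chinese remainder theorem, $Q$ is a real polynomial in $T$, so it commutes with $R$. We have $QT\ne0$ and $QTQ=Q$.

By (3), $R_{Ty}=TR_y$ for all $y$, so $R_{Qx}=QR$. Put $e=(Qx)x=QRx$. Then
$$L_e=R_{Qx}R_x=QT\neq0,\qquad ee=QTQRx=e.$$

**Step 2: an idempotent $e$ splits $V$.**

By (3), $L_e=R_e^2$ and $R_e=L_eR_e=R_e^3$. So $L_e$ is a projection, with image $V_1=\operatorname{im}R_e$ and kernel $V_0=\ker R_e$. Both subspaces are stable under every $L_x$, because $L_x$ commutes with $L_e$. For $x\in V_0$ and $y=we\in V_1$, (1) gives
$$xy=x(we)=w(xe)=0,\qquad yx=(we)x=(xe)w=0 .$$
Hence $V=V_1\times V_0$.

**Step 3: $V_1=\mathfrak{aff}(A)$ with $A$ unital.**

On $V_1$, the map $x\mapsto\bar x:=xe$ is an antilinear involution. The complex bilinear product
$$x\circ y:=\bar xy=(xe)y$$
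has unit $e$. By (1) it is commutative and satisfies $x\circ(y\circ w)=y\circ(x\circ w)$, so it is associative. Moreover
$$\overline{x\circ y}=(\bar xy)e=(ey)\bar x=\bar y\circ\bar x .$$
Thus $A=\{x\in V_1:\bar x=x\}$ is a real unital algebra under $\circ$, and $V_1=A_{\mathbb C}$ with $xy=\bar x\circ y$.

Existence now follows by induction on $\dim V$, since $\mathfrak{aff}(A)\times\mathfrak{aff}(B)=\mathfrak{aff}(A\times B)$.

**Step 4: uniqueness.**

A right-nil s-algebra has no nonzero idempotent, so all idempotents of $A_{\mathbb C}\times N$ lie in $A_{\mathbb C}$. The unit $1$ of $A$ is the only idempotent $e$ with $ef=f$ for all idempotents $f$, as one sees by taking $f=1$. It determines $N=\ker R_1$ and $A=\{x:R_1x=x\}$, together with their products. ∎

**Lemma 4.** *Let $V\ne0$ be right-nil.*

1. *$L_w$ is nilpotent for every $w\in V^2$.*
2. *$V^2\ne V$.*
3. *If every $L_x$ is nilpotent, there is $z\neq0$ with $zV=Vz=0$.*

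*Proof.* By polarization, the squares $xx$ span $V^2$. The operators $L_{xx}=R_x^2$ are nilpotent and commute. This proves part 1.

Put $V^{(0)}=V$ and $V^{(k+1)}=V^{(k)}V$. The operators $R_xR_y=L_{xy}$ are nilpotent and commute, so $V^{(k)}=0$ for large $k$. This proves part 2.

Each $V^{(k)}$ is stable under every $L_x$, because $L_xR_y=R_{xy}$. For part 3, take a common null vector $z$ of the commuting nilpotent operators $L_x$ in the last nonzero $V^{(k)}$. ∎

By Theorem 3 and part 2, $V^2=V$ if and only if $V=\mathfrak{aff}(A)$ with $A$ unital. This is the by-product announced in §1.3.

## 4. Right-nil s-algebras of dimension at most three

Dimensions in this section are complex.

**Proposition 5.** *Let $V$ be right-nil with $\dim V\le3$, and suppose that some $L_e$ is not nilpotent. Then $V$ is isomorphic to some $S(D)$ or some $E_{\beta\gamma}$.*

*Proof.* Write $V=U\oplus W$, with $L_e$ nilpotent on $U$ and invertible on $W\ne0$. Both summands are stable under every $L_x$, and $W=eW\subset V^2$.

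By Lemma 4, $e\notin V^2$. By the same lemma, removing the $W$-component of $e$ changes $L_e$ by a commuting nilpotent operator, which does not change $U$ or $W$. So we may assume $e\in U$.

*Case $\dim U=1$.* Here $Ve\subset\mathbb Ce\cap V^2=0$. Hence $(ew)y=(yw)e=0$ for all $w$ and $y$, which gives $WV=0$. Thus $V=S(D)$ with $D=L_e|_W$.

*Case $\dim U=2$.* Here $W=\mathbb Cu$, and we scale $e$ so that $eu=u$. The hyperplane $K=\{x:xu=0\}$ does not contain $e$. By Lemma 4 it contains $V^2$, and in particular $u$. Write $K\cap U=\mathbb Cz$. Then $e,u,z$ is a basis of $V$, and $VU\subset U\cap K=\mathbb Cz$.

The operators $L_e$, $R_e$ and $R_z$ preserve the line $\mathbb Cz$ and are nilpotent on it. So $ez=ze=zz=0$. For $k\in K$ we have $ku=0$, and also
$$uk=(eu)k=(ku)e=0.$$
The only products left are $ue=\beta z$ and $ee=\gamma z$. Rescaling $z$ and then $u$ makes $\gamma,\beta\in\{0,1\}$. ∎

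Call $V$ *nil* if all $L_x$ and all $R_x$ are nilpotent.

**Proposition 6.** *The nonzero nil s-algebras of dimension at most two are $\mathbb R^2$, $\mathbb R^4$ and $\mathfrak h_3\times\mathbb R$. A nil s-algebra of dimension three is $\mathbb R^6$ or has exactly one of the following types.*

* **Type I:** $V^2=\mathbb Cz\ne0$ *and* $zV=Vz=0$.
* **Type II:** *there is a basis $e,u,z$ with $ee=u$, $eu=\alpha z$, $ue=\beta z$, where $(\alpha,\beta)\in\mathbb C^2\setminus\{0\}$.*

*Proof.* Take $z$ as in Lemma 4. The quotient $V/\mathbb Cz$ is again nil. In dimension one the product is zero. In dimension two, therefore, the only possible nonzero product in a basis $e,z$ is $ee\in\mathbb Cz$. This gives $\mathbb R^4$ and $\mathfrak h_3\times\mathbb R$.

Let $\dim V=3$. If the quotient has zero product, then $V$ is $\mathbb R^6$ or of type I. Otherwise the quotient is $\mathfrak h_3\times\mathbb R$. Then there is a basis $e$, $u=ee$, $z$ with $eu=\alpha z$ and $ue=\beta z$, and
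$$uu=u(ee)=e(ue)=0 .$$
If $\alpha=\beta=0$, this is of type I, with $u$ in the role of $z$. Otherwise it is of type II. The two types are distinguished by $\dim V^2$. ∎

## 5. The nilpotent moduli

One checks directly that the entries of Table 1 are pairs. In $\mathfrak n_1,\dots,\mathfrak n_5$, the central complex line $\langle e_5,e_6\rangle$ contains $\mathfrak g'$, so these pairs have type I. In $\mathfrak n_6$ and $\mathfrak n_7$, the quotient by the central complex line $\mathbb Ce_6$ is $\mathfrak h_3\times\mathbb R$. As they are 3-step nilpotent, the proof of Proposition 6 shows that they have type II.

We show that Table 1 contains each s-algebra of type I or II exactly once.

### Type I

Write
$$[x,ix]=2i\,xx=\big(H_1(x)+iH_2(x)\big)z,$$
where $H_1,H_2$ are Hermitian forms on $V/\mathbb Cz\cong\mathbb C^2$, not both zero. By polarization they determine the product. We must classify $(H_1,H_2)$ under two operations: simultaneous congruence, and rescaling of $z$. The second multiplies $H_1+iH_2$ by a nonzero complex number, so it rotates and dilates $(H_1,H_2)$.

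*Suppose $H_1,H_2$ are linearly dependent over $\mathbb R$.* Rotate so that $H_2=0$. By Sylvester's law there are three classes of $H_1$ up to sign, namely $\operatorname{diag}(1,0)$ and $\operatorname{diag}(1,\pm1)$. They give $\mathfrak n_1$ and the two structures on $\mathfrak n_2$.

*Suppose $H_1,H_2$ are independent.* Let $\mu_1\le\mu_2$ be the eigenvalues of the real quadratic form
$$q(p,r)=\det(pH_1+rH_2).$$
The span of $H_1,H_2$ contains a nonzero traceless Hermitian matrix, so $\mu_1<0$. Our operations change $q$ only by rotations and positive factors. Hence
$$\delta=\mu_2/|\mu_1|\in[-1,\infty)$$
is an invariant.

To see that $\delta$ is a complete invariant, rotate so that $q=\mu_1p^2+\mu_2r^2$. Then $H_1$ is indefinite, and after a congruence
$$H_1=\Omega:=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad q=-p^2+\delta r^2 .$$
The coefficient of $pr$ in $q$ is $-2\operatorname{Im}(H_2)_{12}$. So $H_2$ is a nonzero *real* symmetric matrix of determinant $\delta$.

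Congruence by a real matrix $g$ multiplies $\Omega$ by $\det g$. Using $SL_2(\mathbb R)$, we may therefore keep $H_1=\Omega$ and arrange $H_2=\pm\operatorname{diag}(1,\delta)$. A minus sign is removed by replacing $z$ with $-z$ and applying $g=\operatorname{diag}(1,-1)$. So $\delta$ determines $V$.

To compute $\delta$ in Table 1, take $z=e_5$ and the basis $v_1,v_2$ of $V/\mathbb Cz$ shown below. Since $[v_1,v_2]=0$, formula (2) gives $(H_1+iH_2)_{jk}\,z=[v_j,Jv_k]$. Put $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

| | $v_1,v_2$ | $H_1$ | $H_2$ | $q$ | $\delta$ |
|---|---|---|---|---|---|
| $\mathfrak n_3$ | $e_1,e_3$ | $\operatorname{diag}(1,-s)$ | $\operatorname{diag}(0,1)$ | $pr-sp^2$ | $(\sqrt{1+s^2}-s)^2$ |
| $\mathfrak n_4$ | $e_1,e_2$ | $\operatorname{diag}(1,-1)$ | $\sigma/t$ | $-p^2-r^2/t^2$ | $-t^2$ |
| $\mathfrak n_5$ | $e_1,e_3$ | $\operatorname{diag}(1,0)$ | $-\sigma$ | $-r^2$ | $0$ |

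As $s$ runs over $\mathbb R$ and $t$ over $(0,1]$, each $\delta\in[-1,\infty)$ occurs exactly once.

### Type II

For $x=ae+bu+cz$ we have
$$x(xx)=|a|^2\,\bar a\,\alpha z,\qquad (xx)x=|a|^2\,a\,\beta z .$$
So $\rho=|\alpha/\beta|\in[0,\infty]$ is an invariant: it is the modulus of the ratio $x(xx):(xx)x$ for any $x\notin V^2$.

It is also complete. Replacing $e$ by $ae$, and $u$ by $|a|^2u$, multiplies $\alpha/\beta$ by the arbitrary phase $\bar a/a$. Rescaling $z$ multiplies $\alpha$ and $\beta$ by an arbitrary common nonzero factor.

In Table 1 take $x=e_1$, so that $xx=-\frac12J[e_1,e_2]$. Formula (2) gives
$$\mathfrak n_6:\qquad xx=\tfrac12e_4,\qquad e_1e_4=\tfrac12e_6,\qquad e_4e_1=-\tfrac12e_6;$$
$$\mathfrak n_7:\qquad xx=-\tfrac12e_3,\qquad e_1e_3=\tfrac12(1-t^{-1})e_5,\qquad e_3e_1=-\tfrac12(1+t^{-1})e_5 .$$
Thus $\rho=1$ for $\mathfrak n_6$, and $\rho=(1-t)/(1+t)$ for $\mathfrak n_7$. As $t$ runs over $0<|t|\le1$, each $\rho\in[0,\infty]$ occurs exactly once.

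## 6. Proof of Theorem 1

### Part (i)

By Theorem 3, the isomorphism classes of six-dimensional pairs correspond bijectively to those of $(A,N)$ with $\dim_{\mathbb R}A+\dim_{\mathbb C}N=3$.

*The factor $A$.* It is uniquely a product of local algebras. A local algebra with residue field $\mathbb C$ has even dimension, so here it is $\mathbb C$ itself. Any other local factor is $\mathbb R\oplus\mathfrak m$, with $\mathfrak m$ nilpotent of dimension at most two. Either $\mathfrak m^2=0$, or $\mathfrak m$ has one generator and the factor is $\mathbb R[X]/(X^3)$. So the nonzero possibilities for $A$ are the nine algebras in (a).

*The case $A\neq0$.* By §4, $N$ has zero product, or is $\mathfrak h_3\times\mathbb R$, or is $S(D)$ with $D$ a $1\times1$ matrix. In the last case, rescaling $e$ makes $D=1$. These possibilities have non-isomorphic Lie algebras, and they give (a) and (b).

*The case $A=0$.* If $N$ is nil, Proposition 6 and §5 give $\mathbb R^6$ and Table 1. Otherwise, by Proposition 5, $N$ is some $E_{\beta\gamma}$ or is $S(D)$ with $D\in GL_2(\mathbb C)$.

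The real dimension of $\mathfrak g'$ is $2+\gamma$ for $E_{\beta\gamma}$ and $4$ for $S(D)$. In $E_{\beta\gamma}$, we have $\beta=0$ if and only if $V^2V=0$. So the four pairs in (c) differ from one another and from every $S(D)$.

In $S(D)$, the restrictions of the $L_x$ to $V^2=\mathbb C^2$ are exactly the multiples of $D$. Hence $S(D)\cong S(D')$ if and only if $D'$ is similar to a nonzero multiple of $D$. The Jordan form leaves $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\operatorname{diag}(1,\lambda)$, with $\lambda\ne0$ determined up to $\lambda\leftrightarrow\lambda^{-1}$. This gives (d).

### Part (ii)

*The stated isomorphisms exist.* The map $(a,v)\mapsto(\bar a,v)$ is a Lie algebra isomorphism $S(1)\to\mathfrak{aff}(\mathbb C)$. The brackets of $E_{\beta\gamma}$ in §1.1 do not depend on $\beta$, and $E_{00}=S(1)\times\mathbb R^2$. Complex conjugation is a Lie algebra isomorphism $S_\lambda\to S_{\bar\lambda}$.

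*There are no others in the nilpotent case.* The nilpotency step and $\dim\mathfrak g'$ separate
$$\mathbb R^6,\qquad\{\mathfrak n_1,\mathfrak n_2\},\qquad\{\mathfrak n_3,\mathfrak n_4,\mathfrak n_5\},\qquad\mathfrak n_6,\qquad\mathfrak n_7.$$
The centres of $\mathfrak n_1$ and $\mathfrak n_2$ have different dimensions.

For $\mathfrak n_3,\mathfrak n_4,\mathfrak n_5$, let $\xi\in(\mathfrak g')^*$ and $\xi_j=\xi(e_j)$. The 2-form $\xi\circ[\,,]$ on $\mathfrak g/\mathfrak g'$ has Pfaffian $\xi_5\xi_6$, $\ \xi_5^2+\xi_6^2$ and $\xi_6^2$ respectively. So it degenerates on two, zero and one lines of $(\mathfrak g')^*$ respectively.

*There are no others in the non-nilpotent case.* Let $\mathfrak g^\infty$ be the stable term of the lower central series, and put $M=\{\operatorname{ad}_x|_{\mathfrak g^\infty}:x\in\mathfrak g\}$. Up to the isomorphisms above, the Lie algebras in (a)–(d) are the following.

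| Lie algebra | $\dim\mathfrak g'$ | $\dim\mathfrak g^\infty$ |
|---|---|---|
| $\mathfrak{aff}(A)\times\mathbb R^{6-2\dim A}$ | $\dim A\le 3$ | $\dim A$ |
| $\mathfrak{aff}(\mathbb R)\times\mathfrak h_3\times\mathbb R$ | 2 | 1 |
| $E_{01}$ | 3 | 2 |
| $S(D)$, $D\in GL_2(\mathbb C)$ | 4 | 4 |

These dimensions separate the rows. In the first row, $M$ is the algebra of multiplication operators of $A$, so it recovers $A$.

In the last row $M=\mathbb CD$. This consists of semisimple operators except when $D$ is the Jordan block. Finally, suppose $S_\mu\cong S_\lambda$ as Lie algebras. Then $\operatorname{diag}(1,\mu)$ and some $c\operatorname{diag}(1,\lambda)$ are similar as real operators, so
$$\{1,1,\mu,\bar\mu\}=\{c,\bar c,c\lambda,\overline{c\lambda}\}$$
as multisets. Hence $c=1$ or $c\lambda=1$, and $\mu\in\{\lambda^{\pm1},\bar\lambda^{\pm1}\}$. For distinct $\lambda,\mu\in\mathcal R$, this means $\mu=\bar\lambda$ and $|\lambda|<1$. ∎

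## 7. Dictionary with the original statements

We use the numbering of the corrected arXiv version of [1]. Table 1 is Theorems 3.2 and 3.4 there. The non-nilpotent pairs are sorted in [1] by the ideal $\mathfrak g'+J\mathfrak g'=V^2$, which can be read off from the products in §2.

| In [1] | $\mathfrak g'+J\mathfrak g'$ | Pairs |
|---|---|---|
| Theorem 4.1 | dimension 2 | $\mathfrak{aff}(\mathbb R)\times\mathbb R^4$ and $E_{00}$ |
| Theorem 4.2 | dimension 4, non-abelian | (b), and (a) with $\dim A=2$ |
| Theorem 4.4, items (1)–(5) | dimension 4, abelian | $E_{10}$, $E_{11}$, $E_{01}$, $S\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $S_{a+ib}$ |
| Theorem 4.6 | $\mathfrak g$ | (a) with $\dim A=3$ |

For $E_{01}$, replace $e_4$ by $-e_4$ to obtain the basis of [1]. In the notation of [1], our $S(1)$ is $(\mathfrak{aff}(\mathbb C),J_1)$, our $\mathfrak{aff}(\mathbb C)$ is $(\mathfrak{aff}(\mathbb C),J_2)$, and $\mathfrak{aff}(\mathbb R[X]/(X^2))$ is $\mathfrak{aff}(\mathbb R)\ltimes_{\rm ad}\mathbb R^2$.

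The set $\mathcal R$ parametrizes the *pairs* $S_\lambda$, as [1, Theorem 4.4] states. The proof there also says that it parametrizes their Lie algebras. By Theorem 1(ii), for that purpose $\lambda$ and $\bar\lambda$ must be identified.

When $\dim\mathfrak g'=1$, [1] states uniqueness among all integrable complex structures. This follows as well. Integrability gives
$$J\big([x,y]-[Jx,Jy]\big)=[Jx,y]+[x,Jy]\in\mathfrak g'\cap J\mathfrak g'=0,$$
so every such structure is abelian.
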